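\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\pesc}[1]{p_{\mathrm{esc}}(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Asymptotic entropy on wreath products]{A short proof of the continuity of asymptotic entropy on wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Silva's theorem that asymptotic entropy is continuous at non-degenerate measures of finite entropy on $A\wr B$, where $A$ is countable and $B$ is a countable hyper-FC-central group of at least cubic growth. The proof rests on one inequality: once the base trajectory and the increments outside a fixed finite set are revealed, the entropy of the walk is superadditive, up to an error controlled by return probabilities in $B$. The same argument shows that, over any countable base of at least cubic growth, the difference between the asymptotic entropies of the walk and of its projection is lower semicontinuous at non-degenerate measures, under pointwise convergence alone.
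\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$ whose Shannon entropy $H(\mu)\coloneqq-\sum_g\mu(g)\log\mu(g)$ is finite. The sequence $H(\mu^{*n})$ is then subadditive, which justifies the following definition of Avez \cite{Ave72}.

\begin{defn}
The \emph{asymptotic entropy} of $\mu$ is
\[
h(\mu)\coloneqq\lim_{n\to\infty}\frac{H(\mu^{*n})}{n}=\inf_{n\ge1}\frac{H(\mu^{*n})}{n}.
\]
\end{defn}

Erschler asked in \cite{Ers04} whether $h(\mu)$ depends continuously on $\mu$, and in \cite{Ers11} she obtained positive results as well as a discontinuity on $\Z/2\Z\wr D_\infty$. Upper semicontinuity holds on every group, provided that the Shannon entropies converge \cite{AAV13}. The difficulty is therefore to show that $h$ cannot jump up in the limit.

\subsection{Continuity of entropy on wreath products}
We write $\mu_k\to\mu$ for pointwise convergence, and call $\mu$ \emph{non-degenerate} if its support generates the group as a semigroup. A group has \emph{at least cubic growth} if $\liminf_n|S^n|/n^3>0$ for some finite symmetric subset $S$. It is \emph{hyper-FC-central} if each of its non-trivial quotients has a finite conjugacy class other than that of the identity. The purpose of this paper is to give a short proof of the following result.

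\begin{thm}[{Silva \cite[Theorem 1.2]{Sil25}}]\label{thm:main}
Let $A$ and $B$ be countable groups, with $B$ hyper-FC-central and of at least cubic growth. Let $\mu$ and $\mu_k$, $k\ge1$, be probability measures of finite entropy on $A\wr B$, with $\mu$ non-degenerate. If $\mu_k\to\mu$ and $H(\mu_k)\to H(\mu)$, then $h(\mu_k)\to h(\mu)$.
\end{thm}

We deduce it from two statements, one about the lamps and one about the base. They are linked by the following property, which appears without a name in \cite[Proposition 3.4]{Sil25}.

\begin{defn}
A sequence $\{\theta_k\}_{k\ge1}$ of probability measures on $B$ is \emph{uniformly transient} if, for every $b\in B$,
\[
\lim_{N\to\infty}\ \limsup_{k\to\infty}\ \P_{\theta_k}(X_n=b\text{ for some }n\ge N)=0.
\]
Here $\{X_n\}_{n\ge0}$ is the random walk on $B$ started at the identity.
\end{defn}

We denote by $\bar\mu$ the projection to $B$ of a measure $\mu$ on $A\wr B$.

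\begin{thm}\label{thm:relative}
Let $A$ and $B$ be countable groups, and let $\mu_k\to\mu$ be probability measures of finite entropy on $A\wr B$. If $\{\bar\mu_k\}_{k\ge1}$ is uniformly transient, then
\[
\liminf_{k\to\infty}\big(h(\mu_k)-h(\bar\mu_k)\big)\ge h(\mu)-h(\bar\mu).
\]
\end{thm}

\begin{prop}\label{prop:transient}
Let $\theta_k\to\theta$ be probability measures on a countable group $B$. If the group generated by $\supp{\theta}$ has at least cubic growth, then $\{\theta_k\}_{k\ge1}$ is uniformly transient.
\end{prop}

Theorem \ref{thm:relative} requires neither the convergence of Shannon entropies nor the vanishing of $h(\bar\mu)$. It can therefore be iterated, and this also gives the continuity on free solvable groups proved in \cite{Sil26}.

\subsection{Sketch of the proof and relation to earlier work}
Fix a finite set $F\subseteq A\wr B$. Reveal the base trajectory and all increments outside $F$, and let $a_n$ be the entropy that remains in the $n$-th position of the walk.
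\begin{enumerate}
\item Cut the path at time $m$. The position at time $m$ can be read from the final position, once we know those of the first $m$ increments whose lamps may be touched again after the cut. Each of them costs at most $\log|F|$, and by uniform transience there are $o(m)$ of them on average. Hence $a_{m+n}\ge a_m+a_n-o(m)$.
\item It follows that $h(\mu_k)-h(\bar\mu_k)\ge a_m/m-o(1)$. The quantity $a_m$ involves only $m$ steps, so Fatou's lemma lets us pass from $\mu_k$ to $\mu$.
\item For $\mu$ itself and large $F$, the revealed information costs little more than $H(\bar\mu)$ per step. Passing to convolution powers lowers this cost to $h(\bar\mu)$.
\end{enumerate}

The idea of revealing the base trajectory and the rare increments, and then reconstructing earlier lamp configurations, comes from Frisch and Silva \cite{FS23} and from \cite{Sil25}. The device of hiding typical increments behind a symbol $\star$ is used in those papers and in \cite{CFFT22}. Our contribution is the single-cut inequality in (1), together with the order of limits in (2) and (3). The inequality replaces the coarse neighborhoods and the partitions by unstable points, visits and increments of \cite[Sections 5--7]{Sil25}. The order of limits means that the cost of the revealed information is estimated for the one measure $\mu$, and never uniformly in $k$.

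Proposition \ref{prop:transient} replaces \cite[Section 4]{Sil25}, which tracks constants through a comparison theorem of Coulhon and Saloff-Coste. Its proof is the classical argument of Nash \cite{Nas58}, combined with the translation trick used on groups in \cite{CSC93,HSC93}. We claim no novelty for this method, and include the details because uniformity in $k$ is essential. Apart from textbook facts, the only result used without proof for Theorem \ref{thm:main} is the classical Theorem \ref{thm:FC} below, which is also used in \cite{Sil25}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:convergence} records two consequences of Fatou's lemma. Proposition \ref{prop:transient} is proved in Section \ref{sec:return} and the single-cut inequality in Section \ref{sec:estimate}. Section \ref{sec:proof} completes the proofs of both theorems. Section \ref{sec:further}, which is not needed for them, discusses other base groups and the criterion \cite[Theorem 7.1]{Sil25}.

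\section{Preliminaries}\label{sec:prelim}

\subsection{Random walks and entropy}
Under $\P_\mu$ the increments $g_1,g_2,\ldots$ are independent with law $\mu$, and $w_n\coloneqq g_1\cdots g_n$, with $w_0$ the identity. For countably valued random variables $U$ and $V$,
\begin{equation}\label{eq:cond}
H_\mu(U\mid V)=\sum_{u,v}\P_\mu(U=u,V=v)\log\frac{\P_\mu(V=v)}{\P_\mu(U=u,V=v)},
\end{equation}
where all terms are non-negative and those of probability zero are read as $0$. We freely use the chain rule and the fact that further conditioning does not increase entropy.

The next statement combines the Liouville property of hyper-FC-central groups \cite{LZ98,Jaw04} with the entropy criterion \cite{Der80,KV83}.

\begin{thm}\label{thm:FC}
If $\theta$ is a probability measure of finite entropy on a countable hyper-FC-central group, then $h(\theta)=0$.
\end{thm}

\subsection{Wreath products}
Elements of $A\wr B=\bigoplus_BA\rtimes B$ are pairs $(f,x)$, with $x\in B$ and $f:B\to A$ finitely supported. The product is $(f,x)(f',x')=\big(b\mapsto f(b)f'(x^{-1}b),\,xx'\big)$. Write $g_i=(f_i,Y_i)$ and $w_n=(\varphi_n,X_n)$. Then $X_n=Y_1\cdots Y_n$ is the $\bar\mu$-random walk on $B$, and
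\begin{equation}\label{eq:lamps}
\varphi_n(b)=f_1(X_0^{-1}b)\,f_2(X_1^{-1}b)\cdots f_n(X_{n-1}^{-1}b)\qquad\text{for all }b\in B.
\end{equation}

\section{Convergence of probability measures}\label{sec:convergence}

Let $\mu_k\to\mu$ be probability measures on a countable group $G$. Scheff\'e's lemma on $G^n$ gives $\P_{\mu_k}(E)\to\P_\mu(E)$ for every event $E$ that depends only on $g_1,\ldots,g_n$. In particular, convolution powers and projections converge pointwise.

\begin{lem}\label{lem:fatou}
If $U$ and $V$ are functions of $(g_1,\ldots,g_n)$, then
\[
\liminf_{k\to\infty}H_{\mu_k}(U\mid V)\ge H_\mu(U\mid V).
\]
\end{lem}
\begin{proof}
In \eqref{eq:cond}, each term with $\P_\mu(U=u,V=v)>0$ is the limit of the corresponding terms for $\mu_k$. All terms are non-negative, so Fatou's lemma applies.
\end{proof}

\begin{cor}[\cite{AAV13}]\label{cor:usc}
If moreover all the measures have finite entropy and $H(\mu_k)\to H(\mu)$, then $\limsup_kh(\mu_k)\le h(\mu)$.
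\end{cor}
\begin{proof}
For every $n\ge1$ we have
\[
n\,h(\mu_k)\le H(\mu_k^{*n})=nH(\mu_k)-H_{\mu_k}(g_1,\ldots,g_n\mid w_n).
\]
By Lemma \ref{lem:fatou}, the upper limit of the right-hand side is at most $H(\mu^{*n})$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Return probabilities in the base group}\label{sec:return}

\begin{proof}[Proof of Proposition \ref{prop:transient}]
Every finite subset of $\langle\supp{\theta}\rangle$ consists of words of bounded length in finitely many elements of $\supp{\theta}$ and their inverses. So there are a finite set $T\subseteq\supp{\theta}$ and $c\in(0,1]$ such that $S\coloneqq T\cup T^{-1}\cup\{e_B\}$ satisfies $|S^r|\ge cr^3$ for all $r\ge1$. Choose $\alpha>0$ such that $\theta_k\ge\alpha$ on $T$ for all large $k$. Fix such a $k$, and set
\[
\lambda\coloneqq\tfrac12(\delta_{e_B}+\theta_k),\qquad u_n\coloneqq\|\lambda^{*n}\|_2^2\in(0,1].
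\]

Fix $n\ge0$ and write $p\coloneqq\lambda^{*n}$ and $p_x\coloneqq p*\delta_x$. Since $p*\lambda=\sum_x\theta_k(x)\frac{p+p_x}{2}$, convexity and the parallelogram law give
\[
u_n-u_{n+1}\ge\frac14\sum_{x\in B}\theta_k(x)\|p-p_x\|_2^2\ge\frac\alpha4\max_{s\in T}\|p-p_s\|_2^2.
\]
Right translations are isometries of $\ell^2(B)$, so $x\mapsto\|p-p_x\|_2$ is subadditive and invariant under inversion. Therefore
\begin{equation}\label{eq:displacement}
\|p-p_x\|_2^2\le\frac{4r^2}{\alpha}(u_n-u_{n+1})\qquad\text{for all }r\ge1\text{ and }x\in S^r.
\end{equation}
Take $r\coloneqq\lceil(2/(cu_n))^{1/3}\rceil\le2(2/(cu_n))^{1/3}$, so that $|S^r|\ge2/u_n$. As $\sum_{x\in B}\langle p,p_x\rangle=1$, some $x\in S^r$ has $\langle p,p_x\rangle\le u_n/2$, that is, $\|p-p_x\|_2^2\ge u_n$. Now \eqref{eq:displacement} yields
\[
u_n-u_{n+1}\ge\beta u_n^{5/3},\qquad\text{where }\beta\coloneqq\frac{\alpha}{16}\Big(\frac c2\Big)^{2/3}.
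\]
By convexity of $u\mapsto u^{-2/3}$ we get $u_{n+1}^{-2/3}\ge u_n^{-2/3}+2\beta/3$, and so $u_n\le(1+2\beta n/3)^{-3/2}$. The Cauchy--Schwarz inequality then gives, for all $b\in B$ and $n\ge1$,
\[
\lambda^{*n}(b)\le\big(u_{\lfloor n/2\rfloor}u_{\lceil n/2\rceil}\big)^{1/2}\le Cn^{-3/2},
\]
where $C$ depends only on $\beta$, and not on $k$.

Finally, the $\lambda$-random walk is the $\theta_k$-random walk with pauses inserted, and pauses can only delay a visit. Hence, for all large $k$ and all $N\ge1$,
\[
\P_{\theta_k}(X_n=b\text{ for some }n\ge N)\le\P_\lambda(X_n=b\text{ for some }n\ge N)\le C\sum_{n\ge N}n^{-3/2}.\qedhere
\]
\end{proof}

\section{An entropy estimate on wreath products}\label{sec:estimate}

Fix a non-empty finite set $F\subseteq A\wr B$, and let $R\subseteq B$ be the finite set $\bigcup_{(f,x)\in F}\supp{f}$. Define
\[
\tilde g_i\coloneqq\begin{cases}\star&\text{if }g_i\in F,\\ g_i&\text{otherwise,}\end{cases}
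\qquad Z_i\coloneqq(Y_i,\tilde g_i),\qquad \mathcal Z_n\coloneqq(Z_1,\ldots,Z_n).
\]
Thus $\mathcal Z_n$ determines $X_0,\ldots,X_n$, and leaves at most $|F|$ possibilities for each of $g_1,\ldots,g_n$. For a probability measure $\mu$ on $A\wr B$, set
\[
a_n(\mu)\coloneqq H_\mu(w_n\mid\mathcal Z_n),\qquad
D_m(\mu)\coloneqq\log|F|\sum_{i=1}^m\P_\mu\big(X_\ell\in RR^{-1}\text{ for some }\ell\ge i\big).
\]
Both quantities are finite.

\begin{prop}\label{prop:cut}
For all $m,n\ge1$ we have $a_{m+n}(\mu)\ge a_m(\mu)+a_n(\mu)-D_m(\mu)$.
\end{prop}
\begin{proof}
Write $\mathcal Z\coloneqq\mathcal Z_{m+n}$, and define
\[
W\coloneqq\bigcup_{m<j\le m+n}X_{j-1}R,\qquad
I\coloneqq\{1\le i\le m: X_{i-1}R\cap W\ne\varnothing\},\qquad
V\coloneqq(g_i)_{i\in I}.
\]
The sets $W$ and $I$ are determined by $\mathcal Z$.

We claim that $\mathcal Z$, $V$ and $w_{m+n}$ together determine $w_m$. They determine $X_m$, so it remains to find $\varphi_m(b)$ for each $b\in B$. Observe that if $b\notin X_{i-1}R$, then the $i$-th factor $f_i(X_{i-1}^{-1}b)$ in \eqref{eq:lamps} is determined by $\mathcal Z$. Indeed, either $g_i\in F$ and this factor is trivial, or $g_i\notin F$ and $g_i$ is revealed. There are two cases.
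\begin{itemize}
\item If $b\in W$, then each $i\le m$ satisfies $i\in I$ or $b\notin X_{i-1}R$. So the first $m$ factors are known, and their product is $\varphi_m(b)$.
\item If $b\notin W$, then the factors with $m<i\le m+n$ are known. Cancelling them on the right from $\varphi_{m+n}(b)$ gives $\varphi_m(b)$.
\end{itemize}
This proves the claim.

The pairs $(w_m,\mathcal Z_m)$ and $\big(w_m^{-1}w_{m+n},(Z_j)_{m<j\le m+n}\big)$ are independent, and the second has the law of $(w_n,\mathcal Z_n)$. Together with the claim, this gives
\[
a_m(\mu)+a_n(\mu)=H_\mu(w_m,w_m^{-1}w_{m+n}\mid\mathcal Z)\le H_\mu(w_{m+n},V\mid\mathcal Z)\le a_{m+n}(\mu)+\log|F|\cdot\E_\mu|I|.
\]
Finally, $i\in I$ implies that $X_{i-1}^{-1}X_{j-1}\in RR^{-1}$ for some $j>m$. Hence
\[
\P_\mu(i\in I)\le\P_\mu\big(X_\ell\in RR^{-1}\text{ for some }\ell\ge m+1-i\big).
\]
Summing over $1\le i\le m$ gives $\log|F|\cdot\E_\mu|I|\le D_m(\mu)$.
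\end{proof}

\section{The proofs of Theorems \ref{thm:relative} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Put $L\coloneqq\liminf_k\big(h(\mu_k)-h(\bar\mu_k)\big)$, and fix $F$ as in Section \ref{sec:estimate}. Since $X_n$ is a function both of $w_n$ and of $\mathcal Z_n$,
\[
H(\mu_k^{*n})-H(\bar\mu_k^{*n})=H_{\mu_k}(w_n\mid X_n)\ge a_n(\mu_k).
\]
By Proposition \ref{prop:cut} and induction on $q$, we have $a_{qm}(\mu_k)\ge q\big(a_m(\mu_k)-D_m(\mu_k)\big)$. Taking $n=qm$ and letting $q\to\infty$, we obtain
\begin{equation}\label{eq:finite}
h(\mu_k)-h(\bar\mu_k)\ge\frac{a_m(\mu_k)}{m}-\frac{D_m(\mu_k)}{m}\qquad\text{for all }k,m\ge1.
\end{equation}
For the first term, Lemma \ref{lem:fatou} gives
\[
\liminf_{k\to\infty}\frac{a_m(\mu_k)}{m}\ge\frac{a_m(\mu)}{m}\ge\frac{H_\mu(w_m)-H_\mu(\mathcal Z_m)}{m}\ge h(\mu)-H(\bar\mu)-H_\mu(\tilde g_1).
\]
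For the second term, the set $RR^{-1}$ is finite, so uniform transience and Ces\`aro's lemma give $\lim_m\limsup_kD_m(\mu_k)/m=0$. Thus \eqref{eq:finite} implies
\[
L\ge h(\mu)-H(\bar\mu)-H_\mu(\tilde g_1).
\]
As $F$ increases to $A\wr B$, the finiteness of $H(\mu)$ ensures that
\[
H_\mu(\tilde g_1)=-\mu(F)\log\mu(F)-\sum_{g\notin F}\mu(g)\log\mu(g)\longrightarrow0.
\]
Therefore $L\ge h(\mu)-H(\bar\mu)$.

We now apply this conclusion to $\mu_k^{*t}\to\mu^{*t}$, for a fixed $t\ge1$. These measures have finite entropy. Their projections are uniformly transient, because they describe the original base walks observed at multiples of $t$. All asymptotic entropies are multiplied by $t$, so
\[
tL\ge t\,h(\mu)-H(\bar\mu^{*t}).
\]
Dividing by $t$ and letting $t\to\infty$ gives $L\ge h(\mu)-h(\bar\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support of $\bar\mu$ generates $B$, so $\{\bar\mu_k\}_{k\ge1}$ is uniformly transient by Proposition \ref{prop:transient}. We have $h(\bar\mu)=0$ by Theorem \ref{thm:FC}, and $h(\bar\mu_k)\ge0$. Hence Theorem \ref{thm:relative} gives $\liminf_kh(\mu_k)\ge h(\mu)$. Corollary \ref{cor:usc} gives $\limsup_kh(\mu_k)\le h(\mu)$.
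\end{proof}

Non-degeneracy was used only to ensure that $\langle\supp{\bar\mu}\rangle$ has at least cubic growth, so Theorem \ref{thm:main} holds under this weaker hypothesis.

\section{Further consequences}\label{sec:further}

\subsection{Other base groups}
Theorem \ref{thm:relative} and Proposition \ref{prop:transient} show at once that lower semicontinuity passes from the base to the wreath product.

\begin{cor}\label{cor:lift}
Let $A$ and $B$ be countable groups, and let $\mu_k\to\mu$ be probability measures of finite entropy on $A\wr B$ such that $\langle\supp{\bar\mu}\rangle$ has at least cubic growth. If $\liminf_kh(\bar\mu_k)\ge h(\bar\mu)$, then $\liminf_kh(\mu_k)\ge h(\mu)$.
\end{cor}

For example, let $S_{d,m}$ be the free solvable group of rank $d\ge3$ and derived length $m$. The Magnus embedding \cite{Mag39} realizes $S_{d,m}$ as a subgroup of $\Z^d\wr S_{d,m-1}$ that projects onto $S_{d,m-1}$. Starting from $S_{d,1}=\Z^d$, induction on $m$ shows that $h$ is lower semicontinuous at non-degenerate measures of finite entropy on $S_{d,m}$. With Corollary \ref{cor:usc}, this recovers the main theorem of \cite{Sil26}.

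\subsection{Escape probabilities}
Let $\pesc{\theta}\coloneqq\P_\theta(X_n\ne e_B\text{ for all }n\ge1)$. The criterion \cite[Theorem 7.1]{Sil25} replaces the growth hypothesis by transience and the convergence of escape probabilities in the base. We now relate this to uniform transience.

\begin{lem}\label{lem:escape}
Let $\theta_k\to\theta$ be probability measures on a countable group $B$. If $\{\theta_k\}_{k\ge1}$ is uniformly transient, then $\pesc{\theta_k}\to\pesc{\theta}$. The converse holds if $\theta$ is non-degenerate and transient.
\end{lem}
\begin{proof}
The probability of a return before time $N$ converges as $k\to\infty$, and uniform transience makes later returns negligible. This proves the first assertion.

For the converse, the identity $\sum_{n\ge0}\theta_k^{*n}(e_B)=1/\pesc{\theta_k}$ shows that these sums converge to the finite sum for $\theta$. Each term converges, and hence so does each tail. Given $b\in B$, choose $r$ with $\theta^{*r}(b^{-1})>0$. Since $\theta_k^{*n}(b)\,\theta_k^{*r}(b^{-1})\le\theta_k^{*(n+r)}(e_B)$, we get
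\[
\limsup_{k\to\infty}\sum_{n\ge N}\theta_k^{*n}(b)\le\frac{1}{\theta^{*r}(b^{-1})}\sum_{n\ge N}\theta^{*n}(e_B)\xrightarrow[N\to\infty]{}0.\qedhere
\]
\end{proof}

The first assertion and Proposition \ref{prop:transient} recover the continuity of the escape probability \cite[Theorem 1.4]{Sil25}. The converse, Theorem \ref{thm:relative} and Corollary \ref{cor:usc} give the following.

\begin{cor}\label{cor:criterion}
Let $A$ and $B$ be countable groups, and let $\mu_k\to\mu$ be probability measures of finite entropy on $A\wr B$ with $H(\mu_k)\to H(\mu)$. Suppose that $\bar\mu$ is non-degenerate and transient, that $h(\bar\mu)=0$, and that $\pesc{\bar\mu_k}\to\pesc{\bar\mu}$. Then $h(\mu_k)\to h(\mu)$.
\end{cor}

This is \cite[Theorem 7.1]{Sil25}, with one difference: that statement asks only that the semigroup generated by $\supp{\bar\mu}$ be symmetric, rather than equal to $B$. The next example shows that symmetry alone is not enough. It has no bearing on Theorem \ref{thm:main}.

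\begin{exmp}
Let $A=\Z/2\Z$, $B=\Z^2$ and $R=\{(0,0),(0,1)\}$, and set
\[
\theta\coloneqq\tfrac23\delta_{(1,0)}+\tfrac13\delta_{(-1,0)},\qquad
\theta_k\coloneqq\big(1-\tfrac1k\big)\theta+\tfrac1k\delta_{(-k,1)}.
\]
Let $\mu$ (resp.\ $\mu_k$) be the law of $(f,Y)$, where $f$ is uniform among configurations supported in $R$ and $Y$ is independent of $f$ with law $\theta$ (resp.\ $\theta_k$). Then $\mu_k\to\mu$ and $H(\mu_k)\to H(\mu)$. The measure $\theta$ is transient, $h(\theta)=0$, and $\supp{\theta}$ generates the symmetric semigroup $\Z\times\{0\}$. Call a step $(-k,1)$ a \emph{jump}. The $\theta_k$-walk can return to the origin only before its first jump, so $\pesc{\theta_k}\to\pesc{\theta}$.

Given the base trajectory, $\varphi_n$ is uniform among configurations supported in the set $U_n\coloneqq\bigcup_{i<n}(X_i+R)$. Hence
\[
\log2\cdot\E|U_n|\le H(w_n)\le\log2\cdot\E|U_n|+H(U_n,X_n).
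\]
Under $\mu$ we have $|U_n|\ge2|X_{n-1}|$, and so $h(\mu)\ge\frac23\log2$.

Under $\mu_k$, take $n=9k$. The number $J$ of jumps has mean $9$. The set $\{X_0,\ldots,X_{n-1}\}$ consists of at most $J+1$ horizontal intervals, on consecutive levels, whose endpoints have size $O(k^2)$. Thus $H(U_n,X_n)=O(\log k)$.

The remaining steps form a $\theta$-walk, independent of the jump times, whose maximal deviation from its mean up to time $n$ has expectation $O(\sqrt k)$. So the intervals have expected total size $(3+o(1))k$. The size of $U_n$ is twice this total size, minus the horizontal overlaps of consecutive intervals. With probability $3e^{-9}+o(1)$ there is exactly one jump, at a time in $[3k,6k]$, and then the expected overlap is $(1+o(1))k$. Therefore $\E|U_n|\le(6-3e^{-9}+o(1))k$, and
\[
\limsup_{k\to\infty}h(\mu_k)\le\limsup_{k\to\infty}\frac{H(\mu_k^{*9k})}{9k}\le\frac{2-e^{-9}}{3}\log2<h(\mu).
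\]
\end{exmp}

\end{document}
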